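\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the viscous $\beta$-plane equations]{A short proof of global well-posedness and temporal decay for the viscous $\beta$-plane equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshizawa has proved global well-posedness, smoothing, and dispersive decay with asymptotics for small solutions of the viscous $\beta$-plane equations. We give a short proof of all three theorems that needs no smallness assumption. A Strichartz estimate and the enstrophy identity bound the velocity in $L^2_tL^\infty_x$, after which the Sobolev estimates follow from Gronwall's inequality. The dispersive decay is then obtained by rescaling to unit time and using the Duhamel formula twice.
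\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}

We study the initial value problem for the viscous $\beta$-plane equations
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+\beta L_1\omega,\quad u=B\omega &\text{in }(0,\infty)\times\R^2,\\
\omega(0)=\omega_0 &\text{in }\R^2.
\end{cases}
\end{equation}
The vorticity $\omega$ is real-valued, $\beta\neq0$ is the Rossby parameter, $L_1\coloneqq\partial_1(-\Delta)^{-1}$, and $B\coloneqq\nabla^\perp(-\Delta)^{-1}$. We take $\nabla^\perp=(\partial_2,-\partial_1)$, so that $\omega=\curl u$; the opposite convention amounts to changing the sign of $\omega$. The nonlinear term can be written as
\[
u\cdot\nabla\omega=\Div(u\omega)=F(u)\coloneqq\curl\Div(u\otimes u),
\]
and with $T_\beta(t)\coloneqq e^{t(\Delta+\beta L_1)}$ the integral form of \eqref{eq:pde} is
\begin{equation}\label{eq:mild}
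\omega(t)=T_\beta(t)\omega_0-\int_0^tT_\beta(t-\tau)F(u(\tau))\,d\tau.
\end{equation}
We call $\omega=\curl u$ a \emph{mild solution} if $u\in L^4_{\rm loc}([0,\infty);L^4)$ is divergence-free and \eqref{eq:mild} holds for almost every $t$. For $R>0$, the problem is invariant under the scaling
\begin{equation}\label{eq:scaling}
\omega_R(t,x)\coloneqq R^2\omega(R^2t,Rx),\quad u_R(t,x)\coloneqq Ru(R^2t,Rx),\quad \beta_R\coloneqq R^3\beta,
\end{equation}
and so is the number
\[
\kappa\coloneqq|\beta|^{-\frac13}\|\omega_0\|_{L^2}.
\]

We begin with well-posedness. When $\beta=0$, Giga, Miyakawa, and Osada \cite{GMO88} construct a global solution for every finite measure $\omega_0$. The inviscid equation with $\beta\neq0$ is studied in \cite{EW17,PW18}. For \eqref{eq:pde}, Yoshizawa \cite{Yos26a} adapts the method of Iwabuchi and Takada \cite{IT13} for rotating fluids in $\R^3$. For $0\le\delta\le\frac15$ and data that are small in $\dot H^{-1+\delta}\cap\dot H^\delta$ relative to $\beta$, the first theorem of \cite{Yos26a} gives a unique solution in
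\begin{equation}\label{eq:class}
C([0,\infty);\dot H^{-1+\delta})\cap L^{r_1}(0,\infty;\dot W^{-1+\delta,p_1})\cap L^{r_2}(0,\infty;\dot W^{\delta,p_2}).
\end{equation}
Its conditions on the exponents include that $\delta<2/p_2$ and that both pairs $(p_i,r_i)$ are \emph{admissible}, by which we mean
\[
2<p<\infty,\quad 2\le r<\infty,\quad \frac12\Big(1-\frac2p\Big)\le\frac1r\le\frac54\Big(1-\frac2p\Big).
\]

The purpose of this paper is to prove the three theorems of \cite{Yos26a} by a simpler argument, which also applies to data of any size. Constants that depend on the size of the data are always understood to be nondecreasing in it.

\begin{theorem}\label{thm:1}
Let $\beta\ne0$ and $\omega_0\in\dot H^{-\frac12}\cap L^2$. There is a unique mild solution, and
\begin{equation}\label{eq:key}
\|u\|_{L^2(0,\infty;L^\infty)}\le C\kappa(1+\kappa)
\end{equation}
with an absolute constant $C$. If also $\omega_0\in\dot H^s$ for some $s\ge-1$, then
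\[
\omega\in C([0,\infty);\dot H^s)\cap L^r(0,\infty;\dot W^{s,p})
\]
for every admissible pair $(p,r)$, and $\|\omega(t)\|_{\dot H^s}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Since $\dot H^{-1+\delta}\cap\dot H^\delta\subset\dot H^{-\frac12}\cap L^2$, the choices $s=-1+\delta$ and $s=\delta$ give existence in the class \eqref{eq:class}. Every solution in that class is a mild solution (Remark~\ref{rem:class}), so uniqueness holds there as well.
\end{remark}

The second result concerns smoothing. In \cite{Yos26a} it is derived from the integral equation. Since \eqref{eq:key} is a Serrin-type bound, we can use energy estimates instead, as Ahn, Kim, and Lee \cite{AKL22} do for rotating fluids.

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, $\omega$ is a classical solution of \eqref{eq:pde} for $t>0$. If $\omega_0\in\dot H^s$ with $s\ge-1$, then for every $m\ge0$
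\[
\omega\in C((0,\infty);\dot H^{s+m})\cap C^1((0,\infty);\dot H^{s+1+m}),
\]
and
\begin{equation}\label{eq:smooth}
\sup_{t>0}t^{\frac m2}\|\omega(t)\|_{\dot H^{s+m}}\le C(s,m,\kappa)\|\omega_0\|_{\dot H^s},\qquad
\lim_{t\to\infty}t^{\frac m2}\|\omega(t)\|_{\dot H^{s+m}}=0.
\end{equation}
\end{theorem}

The case $s=-1+\delta$ gives the smoothing theorem of \cite{Yos26a}. That theorem also asserts continuity up to $t=0$ in $\dot H^{-1+\delta+m}$ when $\omega_0\in\dot H^{-1+\delta}\cap\dot H^{\delta+m}$, which is the case $s=-1+\delta+m$ of Theorem~\ref{thm:1}.

We turn to large times. For $\beta=0$, solutions with integrable vorticity approach a multiple of the heat kernel $G_t$; see \cite{Car94,GW05,GGS10}. For rotating fluids in $\R^3$, dispersion improves on the decay of the heat flow; see \cite{AKL22,ET23} and, for estimates up to $L^\infty$, \cite{Yos26b,FLX26}. For \eqref{eq:pde}, the linear kernel is $K_{\beta,t}\coloneqq e^{t\beta L_1}G_t$, and the rate obtained in \cite{Yos26a} for small data is
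\[
M_{s,a}(t)\coloneqq t^{-\frac s2-1+\frac1a}\min\big\{1,|\beta|^{-1}t^{-\frac32}\big\}^{1-\frac2a}.
\]

\begin{theorem}\label{thm:3}
Let $\beta\neq0$ and $\omega_0\in L^1\cap L^2\cap\dot H^{-1}$. For all $s\ge0$ and $2\le a\le\infty$, the solution satisfies
\begin{equation}\label{eq:decay}
\|\omega(t)\|_{\dot W^{s,a}}\le CM_{s,a}(t)\qquad(t>0),
\end{equation}
where $C$ depends only on $s$, $\|\omega_0\|_{L^1}$, $\|\omega_0\|_{\dot H^{-1}}$, and $\kappa$. Moreover,
\begin{equation}\label{eq:asymp}
\lim_{t\to\infty}M_{s,a}(t)^{-1}\Big\|\omega(t)-K_{\beta,t}\int_{\R^2}\omega_0\,dx\Big\|_{\dot W^{s,a}}=0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:mass}
Theorem~\ref{thm:3} contains the decay theorem of \cite{Yos26a}, including the dependence of the constant (Remark~\ref{rem:data}). We have written \eqref{eq:asymp} in the form used there, but in both results the hypotheses force $\int\omega_0\,dx=0$. Indeed, $\widehat{\omega_0}$ is continuous and $|\xi|^{-1}\widehat{\omega_0}\in L^2(\R^2)$. Neither result describes the asymptotics for data with nonzero integral.
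\end{remark}

\begin{remark}
The proof in \cite{Yos26a} uses a contraction in two space-time norms, inductions on regularity in small increments, and a chain of weighted decay estimates, several of which are closed by smallness. Two observations replace these steps.

First, dispersion compensates for the low-frequency singularity of $B$, so that $BT_\beta$ maps $L^2$ to $L^2_tL^\infty_x$. The enstrophy identity controls $\nabla\omega$ in $L^2_tL^2_x$, so the resulting inequality for $\|u\|_{L^2_tL^\infty_x}$ is linear.

Second, after rescaling to unit time, the dispersive part of \eqref{eq:decay} only asks for a factor $|\beta|^{-1}$ in $L^\infty$. The Duhamel formula and the energy bounds give a factor $|\beta|^{-1/2}$ in $L^4$, and the quadratic nonlinearity squares it.

The individual techniques are known. We use the $TT^*$ argument and the Friedrichs approximation (see \cite{BCD11,CDGG06}), subdivision of the time axis (see \cite{Tao06}), the uniqueness argument of \cite{FJR72}, and rescaling as in \cite{Car94,GGS10}. Decay of higher derivatives through energy estimates is found in \cite{SW96,Dan23}. Estimates in $L^4$ already serve as a step towards $L^\infty$ in \cite{Yos26a} and in the work of Fujii, Li, and Xu \cite{FLX26}. No result of \cite{Yos26a} is used below.
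\end{remark}

\section{Preliminaries}\label{sect:2}

We write $\|f\|_{\dot W^{s,p}}=\|(-\Delta)^{s/2}f\|_{L^p}$, $\dot H^s=\dot W^{s,2}$, and $L^rX=L^r(0,\infty;X)$. For $\lambda\in2^{\mathbb Z}$, let $P_\lambda$ be the Littlewood--Paley operator with symbol $\varphi(\xi/\lambda)$, where $\varphi$ is smooth, real, radial, and supported in an annulus. Put $\widetilde P_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}$, so that $P_\lambda\widetilde P_\lambda=P_\lambda$. Besides the Bernstein and Sobolev inequalities, we use the standard bounds
\[
\|e^{t\Delta}P_\lambda\|_{L^p\to L^p}\lesssim e^{-c\lambda^2t}\ \ (1\le p\le\infty),\qquad
\|f\|_{L^p}^2\lesssim\sum_\lambda\|P_\lambda f\|_{L^p}^2\ \ (2\le p<\infty)
\]
from \cite[Chapter~2]{BCD11}. We also use the fractional Leibniz rule \cite[Theorem~1]{GO14} in the form $\|u\otimes u\|_{\dot H^\sigma}\lesssim\|u\|_{L^\infty}\|u\|_{\dot H^\sigma}$, for $\sigma\ge0$ and $u\in\bigcap_kH^k$. For such $u=B\omega$ it gives
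\begin{equation}\label{eq:tame}
\|F(u)\|_{\dot H^s}\le\|u\otimes u\|_{\dot H^{s+2}}\lesssim\|u\|_{L^\infty}\|\omega\|_{\dot H^{s+1}}\qquad(s\ge-2).
\end{equation}
The Sobolev inequality gives $\|Bf\|_{L^4}\lesssim\|f\|_{\dot H^{-1/2}}$. Since $|\xi|^{3/2}e^{-t|\xi|^2}\lesssim t^{-3/4}$, Plancherel's theorem gives
\begin{equation}\label{eq:lip}
\|T_\beta(t)(F(u)-F(v))\|_{\dot H^{-1/2}}\lesssim t^{-\frac34}\big(\|u\|_{L^4}+\|v\|_{L^4}\big)\|u-v\|_{L^4}.
\end{equation}

The following dispersive estimate is taken from \cite{EW17,PW18}. We recall its proof.

\begin{lemma}\label{lem:disp}
For $\sigma\ne0$ and $\lambda\in2^{\mathbb Z}$, we have $\|e^{\sigma L_1}P_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^2\min\{1,\lambda/|\sigma|\}$.
\end{lemma}

\begin{proof}
The convolution kernel is
\[
\frac{\lambda^2}{4\pi^2}\int_{\R^2}e^{i\lambda x\cdot\xi+i(\sigma/\lambda)\psi(\xi)}\varphi(\xi)\,d\xi,\qquad
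\psi(\xi)=\frac{\xi_1}{|\xi|^2}=\operatorname{Re}\frac1{\xi_1+i\xi_2}.
\]
Since $\det\nabla^2\psi=-4|\xi|^{-6}$, the graph of $\psi$ has nonvanishing Gaussian curvature. The Fourier transform of a smooth compactly supported density on such a surface in $\R^3$ is $O((1+|\zeta|)^{-1})$; see \cite[Chapter~VIII, \S3]{Ste93}. Take $\zeta=-(\lambda x,\sigma/\lambda)$.
\end{proof}

\begin{lemma}\label{lem:fixed}
For every integer $k\ge0$ and every $\sigma\neq0$,
\begin{align}
\|e^{\sigma L_1}g\|_{W^{k,\infty}}&\le C_k|\sigma|^{-1}\|g\|_{W^{k+4,1}},\label{eq:linf}\\
\|Be^{\sigma L_1}g\|_{W^{k,4}}&\le C_k|\sigma|^{-\frac12}\|g\|_{W^{k+4,1}}.\label{eq:l4}
\end{align}
\end{lemma}

\begin{proof}
The operators commute with derivatives, so we may take $k=0$ and $\|g\|_{W^{4,1}}=1$. Then $\|\widetilde P_\lambda g\|_{L^1}\lesssim(1+\lambda)^{-4}$. For $g_\lambda=e^{\sigma L_1}P_\lambda g$, Lemma~\ref{lem:disp} and Bernstein's inequality give
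\[
\|g_\lambda\|_{L^\infty}\lesssim|\sigma|^{-1}\lambda^3(1+\lambda)^{-4},\qquad \|g_\lambda\|_{L^2}\lesssim\lambda(1+\lambda)^{-4}.
\]
By H\"older's inequality, $\|Bg_\lambda\|_{L^4}\lesssim\lambda^{-1}\|g_\lambda\|_{L^4}\lesssim|\sigma|^{-1/2}\lambda(1+\lambda)^{-4}$. Now sum over $\lambda$.
\end{proof}

In the next proposition, \eqref{eq:str} is essentially the Strichartz estimate of \cite{Yos26a}. It serves only to place the solution in $L^r\dot W^{s,p}$. The construction rests on \eqref{eq:stru}.

\begin{proposition}[Strichartz estimates]\label{prop:str}
Let $|\beta|=1$. There is an absolute constant $C_*$ such that
\begin{equation}\label{eq:stru}
\|BT_\beta(t)f\|_{L^2L^\infty}\le C_*\|f\|_{L^2}.
\end{equation}
For every admissible pair $(p,r)$,
\begin{equation}\label{eq:str}
\|T_\beta(t)f\|_{L^rL^p}\lesssim\|f\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $2<p\le\infty$, $2\le r<\infty$, and $\theta=1-\frac2p$. Choose $\eta\in[0,\theta]$ with $\eta<\frac2r$. For the operator $Sf(t)=T_\beta(t)P_\lambda f$ we have
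\[
SS^*g(t)=\int_0^\infty e^{(t+\tau)\Delta}P_\lambda\,e^{\beta(t-\tau)L_1}P_\lambda g(\tau)\,d\tau.
\]
Interpolate Lemma~\ref{lem:disp} with the $L^2$ bound, and use $t+\tau\ge|t-\tau|$. The $L^p$ norm of the integrand is then at most $Ch(t-\tau)\|g(\tau)\|_{L^{p'}}$, where
\[
h(t)=\lambda^{2\theta}(\lambda/|t|)^\eta e^{-c\lambda^2|t|},\qquad \|h\|_{L^{r/2}(\R)}=C\lambda^{2\theta+3\eta-\frac4r}.
\]
By Young's inequality, $\|SS^*\|_{L^{r'}L^{p'}\to L^rL^p}\lesssim\|h\|_{L^{r/2}}$. Hence
\begin{equation}\label{eq:block}
\|T_\beta(t)P_\lambda f\|_{L^rL^p}\lesssim\lambda^{\theta+\frac32\eta-\frac2r}\|\widetilde P_\lambda f\|_{L^2}.
\end{equation}

For $(p,r)=(\infty,2)$, the choices $\eta=0$ and $\eta=\frac56$ give
\[
\|BT_\beta(t)P_\lambda f\|_{L^2L^\infty}\lesssim\min\{\lambda^{-1},\lambda^{\frac14}\}\|f\|_{L^2},
\]
and summation proves \eqref{eq:stru}.

For an admissible pair, take $\eta=\frac13(\frac4r-2\theta)<\frac2r$. Admissibility says that $0\le\eta\le\theta$, and the power of $\lambda$ in \eqref{eq:block} is zero. Since $2<p<\infty$ and $r\ge2$, square summation and Minkowski's inequality give \eqref{eq:str}.
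\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sect:3}

By \eqref{eq:scaling} we may assume $|\beta|=1$, so that $\kappa=\|\omega_0\|_{L^2}$. For $n\geq2$, let $J_n$ be the sharp Fourier cutoff to $\{1/n\le|\xi|\le n\}$. Consider
\[
\partial_t\omega_n+J_n(u_n\cdot\nabla\omega_n)=\Delta\omega_n+\beta L_1\omega_n,\qquad u_n=B\omega_n,\qquad\omega_n(0)=J_n\omega_0.
\]
This is an ordinary differential equation with a locally Lipschitz vector field on the real-valued functions in $J_nL^2$. As $L_1$ is skew-symmetric and $\Div u_n=0$, we have the enstrophy identity
\begin{equation}\label{eq:enstrophy}
\|\omega_n(t)\|_{L^2}^2+2\int_0^t\|\nabla\omega_n\|_{L^2}^2\,d\tau=\|J_n\omega_0\|_{L^2}^2\le\kappa^2.
\end{equation}
In particular, $\omega_n$ is global.

\begin{lemma}\label{lem:apriori}
Uniformly in $n$, we have $\|u_n\|_{L^2L^\infty}\lesssim\kappa(1+\kappa)$. Moreover, for $s\ge-1$ and $t_0\ge0$,
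\begin{equation}\label{eq:energy}
\sup_{t\ge t_0}\|\omega_n(t)\|_{\dot H^s}^2+\int_{t_0}^\infty\|\omega_n\|_{\dot H^{s+1}}^2\,d\tau\le C(s,\kappa)\|\omega_n(t_0)\|_{\dot H^s}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $I\subset[0,\infty)$ be a bounded interval. Write the Duhamel formula from its left endpoint, and apply \eqref{eq:stru} and Minkowski's inequality:
\begin{align*}
\|u_n\|_{L^2(I;L^\infty)}&\le C_*\kappa+C_*\|u_n\cdot\nabla\omega_n\|_{L^1(I;L^2)}\\
&\le C_*\kappa+C_*\|\nabla\omega_n\|_{L^2(I;L^2)}\|u_n\|_{L^2(I;L^\infty)}.
\end{align*}
By \eqref{eq:enstrophy}, any interval $[0,t]$ splits into at most $1+2C_*^2\kappa^2$ intervals $I$ with $C_*\|\nabla\omega_n\|_{L^2(I;L^2)}\le\frac12$. On each of them $\|u_n\|_{L^2(I;L^\infty)}$ is finite, hence at most $2C_*\kappa$. Adding the squares proves the first assertion.

Next, take the $\dot H^s$ inner product of the equation with $\omega_n$. The term with $L_1$ vanishes, and \eqref{eq:tame} gives
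\begin{align*}
\frac d{dt}\|\omega_n\|_{\dot H^s}^2+2\|\omega_n\|_{\dot H^{s+1}}^2
&\le2\|F(u_n)\|_{\dot H^{s-1}}\|\omega_n\|_{\dot H^{s+1}}\\
&\le\|\omega_n\|_{\dot H^{s+1}}^2+C_s\|u_n\|_{L^\infty}^2\|\omega_n\|_{\dot H^s}^2.
\end{align*}
Gronwall's inequality and the first assertion yield \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Existence.} By \eqref{eq:energy} with $s=-\frac12$, the sequence $u_n$ is bounded in $L^\infty L^4$. Fix $t_*>0$, let $\ell>n$, and put $d(t)=\|\omega_\ell(t)-\omega_n(t)\|_{\dot H^{-1/2}}$. Subtract the two Duhamel formulas, writing
\[
J_\ell F(u_\ell)-J_nF(u_n)=(J_\ell-J_n)F(u_\ell)+J_n(F(u_\ell)-F(u_n)).
\]
Using $\|F(u_\ell)\|_{\dot H^{-2}}\le\|u_\ell\|_{L^4}^2$ and \eqref{eq:lip}, we obtain
\[
d(t)\le\varepsilon_n+C\int_0^t(t-\tau)^{-\frac34}d(\tau)\,d\tau\qquad(0\le t\le t_*),
\]
where
\[
\varepsilon_n=\|(1-J_n)\omega_0\|_{\dot H^{-1/2}}+C\int_0^{t_*}\sup_{|\xi|\notin[1/n,n]}|\xi|^{\frac32}e^{-\tau|\xi|^2}\,d\tau.
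\]
Dominated convergence shows that $\varepsilon_n\to0$. Choose $\Lambda$ with $C\int_0^\infty\tau^{-3/4}e^{-\Lambda\tau}d\tau\le\frac12$. Then $\sup_{t\le t_*}e^{-\Lambda t}d(t)\le2\varepsilon_n$. Thus $\omega_n\to\omega$ in $C([0,t_*];\dot H^{-1/2})$ and $u_n\to u=B\omega$ in $C([0,t_*];L^4)$ for every $t_*$. The same bounds let us pass to the limit in the Duhamel formula, so \eqref{eq:mild} holds for all $t\geq0$.

\emph{Bounds and continuity.} Lower semicontinuity of the norms and Fatou's lemma transfer the uniform bounds to the limit. In particular, \eqref{eq:key} holds. If $\omega_0\in\dot H^s$ with $s\ge-1$, then \eqref{eq:tame} and Lemma~\ref{lem:apriori} give in the same way
\[
\|F(u)\|_{L^1\dot H^s}\lesssim\liminf_{n\to\infty}\|u_n\|_{L^2L^\infty}\|\omega_n\|_{L^2\dot H^{s+1}}\le C(s,\kappa)\|\omega_0\|_{\dot H^s}.
\]
On $\dot H^s$, the contractions $T_\beta(t)$ are strongly continuous in $t$ and tend strongly to zero as $t\to\infty$. Dominated convergence in \eqref{eq:mild} therefore shows that $\omega\in C([0,\infty);\dot H^s)$ and $\|\omega(t)\|_{\dot H^s}\to0$. By \eqref{eq:str} and Minkowski's inequality,
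\[
\|\omega\|_{L^r\dot W^{s,p}}\lesssim\|\omega_0\|_{\dot H^s}+\|F(u)\|_{L^1\dot H^s}<\infty.
\]

\emph{Uniqueness.} Let $u$ and $v$ be the velocities of two mild solutions with the same data that agree up to time $t_0\ge0$, and let $I=[t_0,t_1]$. A divergence-free field in $L^4$ is determined by its curl, so $\|u-v\|_{L^4}\lesssim\|\curl(u-v)\|_{\dot H^{-1/2}}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-3/4}$ maps $L^2(\R)$ to $L^4(\R)$. Hence \eqref{eq:mild} and \eqref{eq:lip} give
\[
\|u-v\|_{L^4(I;L^4)}\le C\big(\|u\|_{L^4(I;L^4)}+\|v\|_{L^4(I;L^4)}\big)\|u-v\|_{L^4(I;L^4)}.
\]
Any $[0,t_*]$ splits into finitely many intervals on which the coefficient on the right is less than one. Thus $u=v$.
\end{proof}

\begin{remark}\label{rem:class}
Let $\omega$ belong to the class \eqref{eq:class}, and let $u=B\omega\in C([0,\infty);\dot H^\delta)$. Bernstein's inequality gives $\|P_\lambda u\|_{L^4}\lesssim\lambda^{\frac12-\delta}\|u\|_{\dot H^\delta}$ for $\lambda\le1$, and
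\[
\|P_\lambda u\|_{L^4}^2\le\|P_\lambda u\|_{L^2}\|P_\lambda u\|_{L^\infty}\lesssim\lambda^{\frac2{p_2}-1}\|u\|_{\dot H^\delta}\|\omega\|_{\dot W^{\delta,p_2}}\qquad(\lambda>1).
\]
Since $\delta<\frac12$ and $p_2>2$, summation yields $\|u\|_{L^4}^4\lesssim\|u\|_{\dot H^\delta}^4+\|u\|_{\dot H^\delta}^2\|\omega\|_{\dot W^{\delta,p_2}}^2$. This is locally integrable in time because $r_2\ge2$. Also, $\delta<2/p_2$ implies $u(t)\in H^1_{\rm loc}$ for almost every $t$, so that $\Div(u\omega)=F(u)$. A solution in the sense of \cite{Yos26a} is therefore a mild solution.
\end{remark}

\section{Proof of Theorem~\ref{thm:2}}\label{sect:4}

We again take $|\beta|=1$. Let $\sigma\ge-1$ and $0\le t_0<t$. Applying \eqref{eq:energy} first with the exponent $\sigma+1$ and then with $\sigma$, we find
\[
(t-t_0)\|\omega_n(t)\|_{\dot H^{\sigma+1}}^2\lesssim\int_{t_0}^t\|\omega_n(\tau)\|_{\dot H^{\sigma+1}}^2\,d\tau\lesssim\|\omega_n(t_0)\|_{\dot H^\sigma}^2,
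\]
with constants depending only on $\sigma$ and $\kappa$. For an integer $m\ge1$, use this on $m$ consecutive intervals of length $t/m$, and let $n\to\infty$. This proves the bound in \eqref{eq:smooth} for such $m$. The case $m=0$ comes from \eqref{eq:energy}, and the remaining cases follow by interpolation.

Now use $\|f\|_{\dot H^{s+m}}^2\le\|f\|_{\dot H^s}\|f\|_{\dot H^{s+2m}}$ together with Theorem~\ref{thm:1}. The choice $f=\omega(t)$ gives the limit in \eqref{eq:smooth}. The choice $f=\omega(t)-\omega(t')$ gives $\omega\in C((0,\infty);\dot H^{s+m})$.

The case $s=-\frac12$ shows that $\omega\in C((0,\infty);H^k)$ and $u\in C((0,\infty);W^{k,\infty})$ for every $k$. Hence $u\cdot\nabla\omega\in C((0,\infty);H^k)$ for every $k$. Since $\|L_1f\|_{\dot H^{\sigma+1}}\le\|f\|_{\dot H^\sigma}$ and $s+1+m\ge0$, it follows that
\[
\Phi\coloneqq\Delta\omega+\beta L_1\omega-u\cdot\nabla\omega\in C((0,\infty);\dot H^{s+1+m}).
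\]
The generator of $T_\beta$ is bounded on $J_nL^2$, so \eqref{eq:mild} implies $J_n(\omega(t)-\omega(t_0))=\int_{t_0}^tJ_n\Phi\,d\tau$ for $0<t_0<t$. Letting $n\to\infty$, we obtain $\omega\in C^1((0,\infty);\dot H^{s+1+m})$ and $\partial_t\omega=\Phi$. With $s=-\frac12$, Sobolev embedding shows that all terms of \eqref{eq:pde} are continuous in $(t,x)$ for $t>0$. Thus the solution is classical. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sect:5}

In this section $\beta\ne0$ is arbitrary and $\omega_0\in L^1\cap L^2\cap\dot H^{-1}$.

\subsection{An estimate at unit time}
Fix an integer $k\ge0$ and put
\[
A=A[\omega]\coloneqq\|e^{\Delta/4}\omega_0\|_{L^1}+\int_0^{1/4}\|u(\tau)\|_{L^2}^2\,d\tau+\sup_{1/4\le\tau\le1}\|u(\tau)\|_{H^{k+10}}^2.
\]
This is finite by Theorem~\ref{thm:2} with $s=-1$.

\begin{proposition}\label{prop:unit}
We have $\|\omega(1)\|_{W^{k,\infty}}\le C_k|\beta|^{-1}(A+A^2)$, where $C_k$ depends only on $k$.
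\end{proposition}

\begin{proof}
Let $\frac12\le t\le1$. Then $\|e^{t\Delta}\omega_0\|_{W^{k+8,1}}\lesssim A$, and
\begin{equation}\label{eq:source}
\|e^{(t-\tau)\Delta}F(u(\tau))\|_{W^{k+8,1}}\lesssim
\begin{cases}
\|u(\tau)\|_{L^2}^2,&0<\tau\le\frac14,\\
A,&\frac14\le\tau<t.
\end{cases}
\end{equation}
In the first case $t-\tau\ge\frac14$, and we put all derivatives on the heat kernel. In the second case we use $\|u\otimes u\|_{W^{k+10,1}}\lesssim\|u\|_{H^{k+10}}^2$.

Apply $B$ to \eqref{eq:mild} and recall that $T_\beta(t)=e^{\beta tL_1}e^{t\Delta}$. By \eqref{eq:l4} and \eqref{eq:source},
\begin{equation}\label{eq:step1}
\|u(t)\|_{W^{k+4,4}}\lesssim|\beta|^{-\frac12}\Big(A+A\int_{1/4}^t(t-\tau)^{-\frac12}\,d\tau\Big)\lesssim|\beta|^{-\frac12}A
\qquad(\tfrac12\le t\le1).
\end{equation}

Now consider \eqref{eq:mild} at $t=1$. By \eqref{eq:linf} and \eqref{eq:source}, the linear term and the integral over $(0,\frac12)$ have $W^{k,\infty}$ norms at most $C_k|\beta|^{-1}A$. For $\frac12\le\tau\le1$, we use that $T_\beta(1-\tau)$ is a contraction on $H^{k+2}\subset W^{k,\infty}$. Together with \eqref{eq:step1}, this gives
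\[
\|T_\beta(1-\tau)F(u(\tau))\|_{W^{k,\infty}}\lesssim\|u(\tau)\otimes u(\tau)\|_{H^{k+4}}\lesssim\|u(\tau)\|_{W^{k+4,4}}^2\lesssim|\beta|^{-1}A^2.
\]
Integration over $(\frac12,1)$ finishes the proof.
\end{proof}

\subsection{Decay and asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Fix an integer $k>s$, and let $A_R=A[\omega_R]$, with $\omega_R$ as in \eqref{eq:scaling}. We claim that
\begin{equation}\label{eq:AR}
\sup_{R>0}A_R\le\|\omega_0\|_{L^1}+C(k,\kappa)\|\omega_0\|_{\dot H^{-1}}^2,\qquad\lim_{R\to\infty}A_R=0.
\end{equation}
By \eqref{eq:smooth}, each function $E_j(t)=t^{j/2}\|u(t)\|_{\dot H^j}$ with $j\geq0$ is bounded by $C(j,\kappa)\|\omega_0\|_{\dot H^{-1}}$ and tends to zero as $t\to\infty$. Since
\[
\|u_R(\tau)\|_{\dot H^j}=\tau^{-\frac j2}E_j(R^2\tau),
\]
the last two terms of $A_R$ satisfy the claim, by dominated convergence in the case of the integral. The first term equals $\|e^{R^2\Delta/4}\omega_0\|_{L^1}\le\|\omega_0\|_{L^1}$. Because $\int\omega_0\,dx=0$ by Remark~\ref{rem:mass}, it is also at most
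\[
\int_{\R^2}\|G_{1/4}(\cdot-y/R)-G_{1/4}\|_{L^1}|\omega_0(y)|\,dy,
\]
which tends to zero. This proves \eqref{eq:AR}.

Put $D_R=A_R^{1/2}+A_R^2$. Sobolev embedding gives
\[
\|\omega_R(1)\|_{\dot H^s}+\|\omega_R(1)\|_{\dot W^{s,\infty}}\lesssim\|u_R(1)\|_{H^{k+3}}\lesssim D_R.
\]
Since $0\le s<k$, Proposition~\ref{prop:unit} applied to $\omega_R$ gives
\[
\|\omega_R(1)\|_{\dot W^{s,\infty}}\lesssim\|\omega_R(1)\|_{W^{k,\infty}}\lesssim|\beta_R|^{-1}D_R.
\]
By H\"older's inequality, $\|\omega_R(1)\|_{\dot W^{s,a}}\lesssim D_R\min\{1,|\beta_R|^{-1}\}^{1-2/a}$ for $2\le a\le\infty$. Finally, take $R=\sqrt t$, so that $\beta_R=\beta t^{3/2}$. Then
\[
\|\omega(t)\|_{\dot W^{s,a}}=t^{-\frac s2-1+\frac1a}\|\omega_R(1)\|_{\dot W^{s,a}}\le C_sD_{\sqrt t}\,M_{s,a}(t).
\]
In view of \eqref{eq:AR} and $\int\omega_0\,dx=0$, this proves both \eqref{eq:decay} and \eqref{eq:asymp}.
\end{proof}

\begin{remark}\label{rem:data}
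Besides smallness and conditions on $r_1,r_2$, the decay theorem of \cite{Yos26a} assumes
\[
\omega_0\in L^1\cap\dot H^{-1+\delta}\cap\dot H^{3-\frac2p}\cap\dot W^{-1+\delta,p'},\qquad 0\le\delta<\frac1{13},\qquad\frac1p=\frac13+\frac\delta6.
\]
Its constant depends on the data through the norms in $L^1$, $\dot H^{-1+\delta}$, $\dot H^{\frac{11}4-\frac2p}$, and $\dot W^{-1+\delta,p'}$, each multiplied by the power of $|\beta|$ that makes it invariant under \eqref{eq:scaling}. These quantities control the ones in Theorem~\ref{thm:3}. To see this, rescale to $|\beta|=1$. Then $\kappa$ is controlled by interpolation between the two Hilbert norms. Next, let $\frac1q=\frac12-\frac1p=\frac{1-\delta}6$. Splitting at $|\xi|=1$ and using the H\"older and Hausdorff--Young inequalities, we get
\[
\|\omega_0\|_{\dot H^{-1}}\lesssim\big\||\xi|^{-\delta}\big\|_{L^q(|\xi|\le1)}\|\omega_0\|_{\dot W^{-1+\delta,p'}}+\|\omega_0\|_{\dot H^{-1+\delta}}.
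\]
The $L^q$ norm is finite, since $\delta q<2$ whenever $\delta<\frac14$.
\end{remark}

\end{document}
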